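\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\projdim}{projdim}

\begin{document}
\begin{center}
{\Large\textsc{Set-theoretic equations for the Stanley-Reisner ideals
of polygons over any field}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\noindent
{\bf Abstract} We give a short proof of the theorem of Barile and Terai
that the Stanley-Reisner ideal of an $n$-gon is a set-theoretic complete
intersection in positive characteristic. The $n-2$ equations we use are
explicit, have integer coefficients, and work in characteristic zero as
well.

\section*{Introduction and Preliminaries}
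Let $K$ be a field and let $I$ be an ideal of $K[x_1,\dots,x_n]$.
Polynomials $f_1,\dots,f_s$ {\it generate $I$ up to radical} if
$\sqrt{(f_1,\dots,f_s)}=\sqrt I$. The least possible $s$ is the
{\it arithmetical rank} $\ara I$. By Krull's theorem it is at least
$\height I$, and $I$ is a {\it set-theoretic complete intersection} when
the two numbers agree. By Hilbert's Nullstellensatz, elements of $I$
generate $I$ up to radical as soon as $I$ vanishes at each of their common
zeros. Here and below, zeros are taken over an algebraic closure of $K$.

For a simplicial complex $\Delta$ with vertices $x_1,\dots,x_n$, the
{\it Stanley-Reisner ideal} $I_\Delta$ is generated by the products
$\prod_{x\in F}x$, where $F$ runs over the non-faces of $\Delta$. The
quotient ring is written $K[\Delta]$. Two complexes will concern us. The
path $x_1,\dots,x_m$ has the ideal
$$J_m=(x_ix_j\mid 1\le i,\ i+2\le j\le m),$$
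of height $m-2$. The $n$-gon $x_1,\dots,x_n$ has an ideal $I_n$ of height
$n-2$, namely $I_3=(x_1x_2x_3)$ and, for $n\ge4$,
\begin{equation}\label{In}
I_n=J_{n-1}K[x_1,\dots,x_n]+(x_2x_n,\dots,x_{n-2}x_n).
\end{equation}

Morales asked whether $I_n$ is always a set-theoretic complete
intersection (see \cite{B0}, Example 2). Barile settled the pentagon in
\cite{B1}, Example 1, and the hexagon in \cite{B0}, Example 2. Shorter
equations for the hexagon, due to Terai, appear in \cite{B1}, Example 5.
Barile and Terai then answered the question for every $n$ in positive
characteristic (\cite{BT2}, Theorem 1). They pass from $I_{n-1}$ to $I_n$
by means of a resultant and the additivity of $p$-th powers, and their
induction has to preserve three conditions on the coefficients, governed
by several sequences of exponents. We know of no other proof for general
$n$, and of none in characteristic zero.

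The proof given here works over every field and needs only the
Nullstellensatz. It does not go from one polygon to the next. Instead, we
choose equations $g_i$ for the path so that $g_i$ vanishes whenever all
the variables on one side of $x_{i+1}$ do, whichever side that is. This
two-sided property allows the path to be closed up in a single step.

Several ingredients come from earlier work. It is known that $J_m$ is a
set-theoretic complete intersection (it follows from \cite{BT1},
Corollary 2), so the point of our equations for $J_m$ is the two-sided
property. The devices of adding monomials $x_{i+1}x_n$ to old equations,
and of subtracting a pure power from a determinant, are those of
\cite{B0}, Theorem 1, and were developed in \cite{BT1} and \cite{BT2}.
Here a plain product takes the place of the determinant. Finally, the case
distinction on the two factors of a monomial equation is the one used for
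the pentagon and the hexagon in \cite{B1}, Section 2.

\section{The recursive construction}
Fix $n\ge4$ and put $m=n-1$. For $i\ge1$ and $i+2\le j\le m$, define
polynomials $h_{i,j}$, by recursion first on $i$ and then on $j$, as
follows:
\begin{align}
h_{i,i+2}&=x_{i+2}\prod_{k=1}^{i-1}h_{k,i+2},\label{start}\\
h_{i,j}&=x_j+x_ih_{i,j-1}\qquad\text{for }j>i+2.\label{step}
\end{align}
In particular $h_{1,3}=x_3$. For $i=1,\dots,m-2$ set
\begin{equation}\label{g}
g_i=x_ih_{i,m}+\bigl(h_{i,i+2}-x_{i+2}^{\,i}\bigr).
\end{equation}
By (\ref{step}), each factor $h_{k,i+2}$ of the product in (\ref{start})
is congruent to $x_{i+2}$ modulo $x_k$. Hence
\begin{equation}\label{tail}
h_{i,i+2}-x_{i+2}^{\,i}\in x_{i+2}\cdot(x_1,\dots,x_{i-1}),
\end{equation}
the ideal on the right being zero for $i=1$. Moreover, (\ref{start}) and
(\ref{step}) show that $h_{i,m}\in(x_{i+2},\dots,x_m)$. Together these
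give the two-sided property
\begin{equation}\label{sides}
g_i\in(x_1,\dots,x_i)\cdot(x_{i+2},\dots,x_m).
\end{equation}
In the next two proofs, all polynomials are evaluated at the common zero
under consideration.

\begin{proposition}\label{path}
The polynomials $g_1,\dots,g_{m-2}$ generate $J_m$ up to radical.
\end{proposition}
\begin{proof}
They lie in $J_m$ by (\ref{sides}). Suppose that they have a common zero
at which $J_m$ does not vanish. Let $x_a$ be its first and $x_b$ its last
non-zero coordinate, so that $a\le b-2$. Since $x_j=0$ for $j>b$,
formulas (\ref{step}) and (\ref{g}) give
\begin{equation}\label{value}
0=g_i=x_i^{\,m-b+1}h_{i,b}+\bigl(h_{i,i+2}-x_{i+2}^{\,i}\bigr)
\qquad\text{for }1\le i\le b-2.
\end{equation}
For $i=a$ the term in parentheses vanishes by (\ref{tail}), and therefore
$h_{a,b}=0$. Then $h_{b-2,b}=0$ too: either $a=b-2$, or $h_{a,b}$ is a
factor of $h_{b-2,b}$ by (\ref{start}). For $i=b-2$, equation
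(\ref{value}) now reads $0=-x_b^{\,b-2}$, a contradiction.
\end{proof}

To close up the path, set
\begin{equation}\label{f}
f_i=g_i+x_{i+1}x_n\quad(i=1,\dots,n-3),\qquad f_{n-2}=x_1x_{n-1}.
\end{equation}

\begin{proposition}\label{polygon}
The polynomials $f_1,\dots,f_{n-2}$ generate $I_n$ up to radical.
\end{proposition}
\begin{proof}
They lie in $I_n$ by (\ref{In}) and (\ref{sides}). Consider one of their
common zeros. If $x_n=0$, then all the $g_i$ vanish, and so does $I_n$, by
Proposition \ref{path} and (\ref{In}).

Let $x_n\ne0$. If $x_1=\dots=x_i=0$, or if $x_{i+2}=\dots=x_{n-1}=0$, then
$g_i=0$ by (\ref{sides}), and $f_i=0$ forces $x_{i+1}=0$. Now $f_{n-2}=0$
says that $x_1=0$ or $x_{n-1}=0$. In the first case we apply the previous
observation to $i=1,2,\dots,n-3$ in turn, and in the second case to
$i=n-3,n-4,\dots,1$. Either way, $x_2=\dots=x_{n-2}=0$. Since
$I_n\subset(x_2,\dots,x_{n-2},\,x_1x_{n-1})$ by (\ref{In}), the ideal
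$I_n$ vanishes again.
\end{proof}

As $\height I_n=n-2$ and $I_3$ is principal, we have obtained the main
result.

\begin{theorem}\label{main}
Over any field $K$ and for every $n\ge3$, the Stanley-Reisner ideal $I_n$
of the $n$-gon is a set-theoretic complete intersection.
\end{theorem}

\begin{example}
For $n=5$ we have $h_{1,4}=x_4+x_1x_3$ and $h_{2,4}=x_4(x_4+x_1x_3)$.
After multiples of $f_3$ are removed from $f_1$ and $f_2$, the system
(\ref{f}) becomes
$$x_1^2x_3+x_2x_5,\qquad x_2x_4^2+x_3x_5,\qquad x_1x_4.$$
Up to exponents, this is the system from which the induction in
\cite{BT2} starts. For $n=6$, write
$$u=h_{1,5}=x_5+x_1(x_4+x_1x_3),\qquad
v=h_{2,5}=x_5+x_2x_4(x_4+x_1x_3).$$
Then the four polynomials (\ref{f}) are
\begin{align*}
f_1&=x_1u+x_2x_6,& f_2&=x_2v+x_1x_3x_4+x_3x_6,\\
f_3&=(x_3+1)x_5uv-x_5^3+x_4x_6,& f_4&=x_1x_5.
\end{align*}
\end{example}

\section{Some consequences}
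The applications in \cite{BT2}, Section 2, depend on the characteristic
only through the theorem on polygons. The arguments given there, which we
now follow, are therefore valid over every field.

A one-dimensional Gorenstein complex is a polygon or a path with at most
three vertices (see \cite{S}, Chapter II, Theorem 5.1). The ideals of
these paths are principal, so Theorem \ref{main} yields:

\begin{corollary}
Over any field, the Stanley-Reisner ideal of a one-dimensional Gorenstein
complex is a set-theoretic complete intersection.
\end{corollary}

A complex is a {\it locally complete intersection} if the Stanley-Reisner
ideal of the link of each vertex is a complete intersection. By a theorem
of Terai and Yoshida (\cite{TY}, Theorem 1.15), a connected complex of
this kind is a polygon, a path, a point, or a complex of dimension at
least $2$ whose ideal is a complete intersection.

\begin{corollary}
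Let $K$ be any field and let $\Delta$ be a locally complete intersection
complex with $n\ge1$ vertices. Then
$$\ara I_\Delta=\projdim K[\Delta]=
\begin{cases}
\height I_\Delta&\text{if $\Delta$ is connected,}\\
n-1&\text{otherwise.}
\end{cases}$$
In particular, if $K[\Delta]$ is Cohen-Macaulay, then $I_\Delta$ is a
set-theoretic complete intersection.
\end{corollary}
\begin{proof}
Every complex with $n$ vertices satisfies
$$\height I_\Delta\le\projdim K[\Delta]\le\ara I_\Delta\le n-1,$$
where the second inequality is due to Lyubeznik \cite{L} and the third
follows from \cite{EE}, Theorem 2. If $\Delta$ is connected, then
$\ara I_\Delta=\height I_\Delta$ by the above classification, Theorem
\ref{main} and Proposition \ref{path}. If $\Delta$ is disconnected, then
$K[\Delta]$ has depth $1$, and the Auslander-Buchsbaum formula gives
$\projdim K[\Delta]=n-1$. The same formula gives
$\projdim K[\Delta]=\height I_\Delta$ in the Cohen-Macaulay case.
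\end{proof}

\end{document}
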